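\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Unif}{\mathsf{Unif}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\fst}{\mathsf{pr}_1}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\defeq}{:\equiv}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{Univalence and the Reach of Impredicative Encodings}}
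\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known ways of obtaining induction for System F style encodings cut them down by naturality and coherence conditions. We show that over a \emph{univalent} impredicative universe these conditions are superfluous up to double negation. The Reynolds--Hurkens paradox proves the double negation of a single uniformity principle, and that principle gives induction for the \emph{unrefined} encodings of higher inductive types of every dimension. These encodings are therefore correct in every two-valued model, including cubical assemblies. A gluing model shows that the double negation cannot be removed. We then prove outright that if $0\neq 1$, inductive-recursive sets can also be encoded, so that the small sets form a Mahlo universe.
\end{abstract}

\section{Introduction}

The polymorphic $\lambda$-calculus of Girard and Reynolds \cite{Gir72,Rey74} has no primitive data types, since a data type can be represented by the type of its own iterator. In dependent type theory with an impredicative universe $\UU$, the same recipe applies to higher inductive types \cite{Shu11}. For the natural numbers and the $2$-sphere it gives
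\[
\mathbb{N}_F\defeq\prod_{X:\UU}X\to(X\to X)\to X,
\qquad
\mathsf{S}^2_F\defeq\prod_{X:\UU}\prod_{x:X}(\refl_x=\refl_x)\to X .
\]
Such an encoding has constructors and a recursor. The difficulty is induction, which is not derivable in second-order dependent type theory \cite{Geu01}. Indeed, there are realizability models in which $\mathbb{N}_F$ has non-standard elements \cite{Rum04}.

Awodey, Frey and Speight \cite{AFS18} recover induction by \emph{refining} the encodings, with a naturality condition for sets and a further coherence condition for $1$-types. They leave two problems open. First, the conditions grow with the dimension, and it is unclear what to impose for an untruncated type such as $\mathsf{S}^2$. Second, the encodings lack large elimination, so they do not define families of types by recursion, let alone universes. Shulman \cite{Shu18} later found a refinement that needs no truncation, by splitting an idempotent with the help of a type of natural numbers; see also \cite{Vol25}. Coinductive sets are treated in \cite{BGW25}. All of these constructions alter the encoding, and none of them produces a universe.

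In this article we assume that $\UU$ is univalent and take up both problems. Our answer to the first is that the conditions can be omitted altogether, up to a double negation. Let $\Unif$ be the proposition that every function from $\Prop$ to a small type is constant. We prove the following.
\begin{enumerate}
\item $\neg\neg\Unif$ is a theorem (Theorem~\ref{thm:paradox}).
\item $\Unif$ implies that the unrefined encodings satisfy induction for arbitrary families of small types. This holds for all signatures in a general scheme, which allows constructors of any dimension and arity, and inductive-inductive definitions (Theorem~\ref{thm:main}).
\item Consequently, the unrefined encodings are correct in every two-valued model, for instance in Uemura's cubical assemblies \cite{Uem19} (Corollary~\ref{cor:twovalued}).
\item The double negation is unavoidable: there is a univalent model with a non-standard Church boolean (Theorem~\ref{thm:counter}).
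\end{enumerate}
Our answer to the second problem involves no double negation.
\begin{enumerate}\setcounter{enumi}{4}
\item If $0\neq1$, then inductive-recursive sets have impredicative encodings. In particular, every operation on families of small sets is contained in a small universe (Theorem~\ref{thm:ir} and Corollary~\ref{cor:mahlo}).
\end{enumerate}

The idea of deriving naturality from a principle like $\Unif$, by interpolating between types along propositions, is due to Lord \cite{Lor25}, who takes the principle as an axiom and also applies it to encodings. The main point here is that impredicativity already supplies this axiom up to double negation. Thus a form of parametricity, usually postulated or built into a model, is a consequence of the very argument which shows that polymorphism is not set-theoretic \cite{Rey84}.

\paragraph*{Overview}
Section~\ref{sec:system} fixes the type theory. Section~\ref{sec:unif} proves $\neg\neg\Unif$ and relates $\Unif$ to naturality. Section~\ref{sec:hits} treats higher inductive types. Section~\ref{sec:ir}, which is independent of the previous two, treats induction-recursion. Section~\ref{sec:models} concerns models, and Section~\ref{sec:conclusion} discusses limitations and related work.

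\section{The System of Type Theory}\label{sec:system}

We use intensional type theory with $\Pi$-, $\Sigma$- and identity types and function extensionality, in the notation of \cite{UFP13}.

\paragraph*{The universe}
There is one universe $\UU$, whose elements we call \emph{small}. It is univalent and closed under $\Sigma$- and identity types. It is also \emph{impredicative}: $\prod_{x:A}B(x)$ is small whenever each $B(x)$ is small, whatever the type $A$. Closure up to equivalence suffices, and we suppress the equivalences. We call this theory $\TT$. It is the system of \cite{AFS18} with univalence added and the predicative universes removed. No inductive types, truncations or resizing axioms are assumed.

\paragraph*{Propositions}
We write $\Prop$, $\Set$ and $\mathsf{Type}_n$ for the subtypes of $\UU$ consisting of the propositions, sets and $n$-types. The proposition $\bot\defeq\prod_{X:\UU}X$ eliminates into every small type. Put $\neg A\defeq A\to\bot$, which is a small proposition even when $A$ is large, and $\top\defeq\neg\bot$. We also write $1$ for $\top$. By univalence, logically equivalent elements of $\Prop$ are equal. In particular $\sum_{p:\Prop}p$ is contractible.

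\paragraph*{Subuniverses}
A \emph{subuniverse} is a subtype of $\UU$ that contains $\Prop$ and has the three closure properties above. Each $\mathsf{Type}_n$ with $n\geq-1$ is one. A subuniverse again satisfies the rules of $\TT$, with the same propositions, so everything we prove applies to it.

\section{Uniformity}\label{sec:unif}

Call a small type $X$ \emph{uniform} if the map $X\to(\Prop\to X)$ that forms constant functions is an equivalence. Let $\Unif$ be the statement that every small type is uniform. By impredicativity it is a small proposition.

\begin{lemma}\label{lem:ends}
If $f(\bot)=f(\top)$ for all $X:\UU$ and $f:\Prop\to X$, then $\Unif$ holds.
\end{lemma}
\begin{proof}
Applying the hypothesis to $q\mapsto f(p\times q)$ gives $f(\bot)=f(p)$ for every $p$. Hence evaluation at $\bot$ is a two-sided inverse to the constant map.
\end{proof}

\subsection{A use for the paradox}

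If $\Unif$ failed, one small type would separate $\bot$ from $\top$, and we could use it to code negated propositions. This is enough for the Reynolds--Hurkens paradox \cite{Rey84,Hur95}. We follow Coquand's version of the paradox \cite{Coq23}.

\begin{theorem}\label{thm:paradox}
$\TT$ proves $\neg\neg\Unif$.
\end{theorem}
\begin{proof}
Assume $\neg\Unif$. Define a small type $R$ and a map $\eta:\Prop\to R$ by
\[
R\defeq\prod_{X:\UU}(\Prop\to X)\to X,\qquad \eta(p)\defeq\lambda X f.\,f(p).
\]
By Lemma~\ref{lem:ends} we have $\neg(\eta\bot=\eta\top)$. For $r:R$ put $\sem{r}\defeq\neg(r=\eta\bot)$. Then, for every type $A$,
\begin{equation}\label{eq:code}
\sem{\eta(\neg A)}\ \leftrightarrow\ \neg A .
\end{equation}
Indeed, if $\neg A$ holds then $(\neg A)=\top$, and $\sem{\eta\top}$ holds. Conversely, an element of $A$ gives $(\neg A)=\bot$, which contradicts $\sem{\eta(\neg A)}$.

Let $SX\defeq(X\to R)\to R$, acting on maps by $Sf\,u\,\pi\defeq u(\pi\circ f)$. Let $W$ be the small type $\prod_{X:\UU}(SX\to X)\to X$, and define
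\begin{align*}
\intro&:SW\to W, & \intro\,u&\defeq\lambda Xf.\,f\big(S(\lambda w.\,w\,X\,f)\,u\big),\\
\match&:W\to SW, & \match\,w&\defeq w\,(SW)\,(S\,\intro).
\end{align*}
With $\delta\defeq\intro\circ\match$, unfolding the definitions gives
\begin{equation}\label{eq:match}
\match\,(\intro\,u)\,\pi=u(\pi\circ\delta),\qquad
\match\,(\delta x)\,\pi=\match\,x\,(\pi\circ\delta).
\end{equation}
By \eqref{eq:code} there are $\pi_0:W\to R$ and $u_0:SW$ such that
\begin{align*}
\sem{\pi_0\,x}&\ \leftrightarrow\ \neg\textstyle\sum_{\pi:W\to R}\,\sem{\pi(\delta x)}\times\sem{\match\,x\,\pi},\\
\sem{u_0\,\pi}&\ \leftrightarrow\ \neg\textstyle\sum_{x:W}\,\sem{\pi\,x}\times\sem{\match\,x\,\pi}.
\end{align*}
Put $x_0\defeq\intro\,u_0$. Using \eqref{eq:match} we obtain, in turn:
\begin{enumerate}
\item[(a)] $\sem{\pi_0x}$ implies $\sem{\pi_0(\delta x)}$, since a counterexample $\pi$ to the latter gives the counterexample $\pi\circ\delta$ to the former.
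\item[(b)] $\sem{u_0\pi}$ implies $\sem{u_0(\pi\circ\delta)}$, since a counterexample $x$ to the latter gives the counterexample $\delta x$ to the former.
\item[(c)] $\sem{u_0\pi}$ and $\sem{\pi x_0}$ are contradictory. For $\sem{\match\,x_0\,\pi}$ holds by (b), making $x_0$ a counterexample to $\sem{u_0\pi}$.
\item[(d)] $\sem{u_0\pi_0}$ holds. For given $\sem{\pi_0x}$ and $\sem{\match\,x\,\pi_0}$, (a) makes $\pi_0$ a counterexample to $\sem{\pi_0x}$.
\item[(e)] $\sem{\pi_0x_0}$ holds. For $\sem{\pi(\delta x_0)}$ and $\sem{\match\,x_0\,\pi}$ contradict (c), applied to $\pi\circ\delta$.
\end{enumerate}
Now (d) and (e) contradict (c).
\end{proof}

\begin{corollary}\label{cor:stable}
Adding $\Unif$ to a consistent extension of $\TT$ preserves consistency. Moreover, $\Unif$ is provable outright for the subuniverse of sets with $\neg\neg$-stable equality.
\end{corollary}
\begin{proof}
The first claim is immediate. Stable equality is inherited by $\Pi$- and $\Sigma$-types and holds for propositions, so these sets form a subuniverse. For $f:\Prop\to X$ the theorem gives $\neg\neg(f(\bot)=f(\top))$. If $X$ has stable equality, the double negation can be removed, and Lemma~\ref{lem:ends} applies.
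\end{proof}

\subsection{Naturality}

As a warm-up we show that $\Unif$ says precisely that every polymorphic function is dinatural in the sense of \cite{BFSS90}. The interpolation argument is Lord's \cite{Lor25}.

\begin{proposition}\label{prop:nat}
$\Unif$ is equivalent to the following statement. Let $F:\UU\to\UU\to\UU$ come with maps $F(g,h):F(X,Y)\to F(X',Y')$ for all $g:X'\to X$ and $h:Y\to Y'$. Then for all $\alpha:\prod_{X:\UU}F(X,X)$ and $f:A\to B$,
\[
F(\id_A,f)(\alpha_A)=F(f,\id_B)(\alpha_B).
\]
\end{proposition}
\begin{proof}
For $p:\Prop$, factor $f$ through $M_p\defeq\sum_{y:B}(p\to\fib_f(y))$ by the maps $g_p(a)\defeq(fa,\lambda w.(a,\refl))$ and $h_p\defeq\fst$. Both $g_\top$ and $h_\bot$ are equivalences. So by univalence $(M_p,g_p,h_p)$ equals $(A,\id,f)$ at $\top$ and $(B,f,\id)$ at $\bot$. Under $\Unif$ the function $p\mapsto F(g_p,h_p)(\alpha_{M_p})$ is constant, which gives the equation.

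Conversely, given $k:\Prop\to K$, let $F$ be constant at $K$ and put $\alpha_X\defeq k(\neg\neg X)$. The equation for $\bot\to\top$ gives $k(\bot)=k(\top)$.
\end{proof}

So under $\Unif$ the naturality conditions of \cite{AFS18} hold for every element. To obtain induction for untruncated types we must also deal with coherence.

\section{General Higher Inductive Types}\label{sec:hits}

\emph{Throughout this section we assume $\Unif$.} The method is to regard a homomorphism as a family of algebras indexed by $\Prop$. Every polymorphic term can be evaluated along such a family, so no separate proof of its coherence is needed.

\subsection{Lines}

A \emph{line} is a function $L:\Prop\to\UU$, and a \emph{map of lines} is an element of $\prod_p L_p\to L'_p$. A small type $X$ and a family $P:X\to\UU$ determine the line
\[
\lin{X,P}_p\defeq\sum_{x:X}\,(p\to P\,x),
\]
which is $X$ at $\bot$ and $\sum_xP\,x$ at $\top$.

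\begin{lemma}\label{lem:extent}
Let $Z:\UU$, let $R,Y:Z\to\UU$, and let $Q:\prod_{z}R\,z\to Y z\to\UU$. The assignment $(c,d)\mapsto\lambda p\,(z,u).\,(c\,z,\ \lambda w.\,d\,z\,(u\,w))$ is an equivalence
\[
\sum_{c:\prod_zYz}\ \prod_{z}\prod_{r:Rz}Q(z,r,c\,z)\ \ \simeq\ \
\prod_{p:\Prop}\ \prod_{(z,u):\lin{Z,R}_p}\ \sum_{y:Yz}\ \prod_{w:p}Q(z,u\,w,y).
\]
\end{lemma}
\begin{proof}
Put $C_z\defeq\sum_{p:\Prop}(p\to R\,z)$. An element of the right side consists of $c':\prod_zC_z\to Yz$ together with an element of
\[
\prod_z\prod_{(p,u):C_z}\prod_{w:p}Q(z,u\,w,c'z\,(p,u)).
\]
For $\varphi:C_z\to Yz$ and $(p,u):C_z$, the function $q\mapsto\varphi(p\times q,u\circ\fst)$ is constant. So $\varphi(p,u)=\varphi(\bot,!)$, where $!$ is the unique map, and the constant map $Yz\to(C_z\to Yz)$ is an equivalence. We may thus replace $c'$ by $c:\prod_zYz$. Since $\sum_pp$ is contractible, $(p,u,w)\mapsto u\,w$ is an equivalence from $\sum_{(p,u):C_z}p$ to $R\,z$. What remains is therefore $d$.
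\end{proof}

Take $Y$ and $Q$ independent of $z$ and $r$. The lemma then identifies maps of lines $\lin{Z,R}\to\lin{Y,Q}$ with \emph{maps of families}, that is, pairs of $f:Z\to Y$ and $g:\prod_zR\,z\to Q(fz)$. This identification preserves identities and composition. By univalence, it follows that $(X,P)\mapsto\lin{X,P}$ is an embedding.

We call the lines in its image \emph{covariant}. A covariant line has a \emph{projection} $\pi:L_\top\to L_\bot$, given by $\fst$, and every map of covariant lines commutes with the projections.

\begin{lemma}\label{lem:cov}\leavevmode
\begin{enumerate}
\item Covariant lines are closed under products indexed by any type, and under pullbacks along any maps of lines. The projection of such a limit is the map induced by the projections.
\item Let $m:L'\to\lin{Z,R}$ be a map of covariant lines. There are $Y,Q$ as in Lemma~\ref{lem:extent} such that the fibre of $m_p$ over $(z,u)$ is $\sum_{y:Yz}\prod_{w:p}Q(z,u\,w,y)$. The map that $\pi$ induces on fibres is $\fst$.
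\end{enumerate}
\end{lemma}
\begin{proof}
All the maps involved come from maps of families. For (1), observe that $\lin{X,P}_p$ is the pullback of $X\to X^p\leftarrow(\sum_xP\,x)^p$, naturally in $(X,P)$. It therefore commutes with products and pullbacks of families. For (2), let $m$ come from $(f,g):(Z',R')\to(Z,R)$, and take
\[
Yz\defeq\fib_f(z),\qquad Q(z,r,(z',e))\defeq\textstyle\sum_{r':R'z'}\,e_*(g\,z'\,r')=r .
\]
The description of the fibre follows from the characterization of paths in $\Sigma$- and $\Pi$-types.
\end{proof}

\subsection{Signatures}

Fix a type $J$ that indexes the carriers. We define \emph{signatures} $\Gamma$, and their types of algebras $\Alg_\Gamma$, by external induction. The empty signature has $\Alg\defeq J\to\UU$. We write $|A|_j$ for the carriers of an algebra $A$.

For families $Y,Z:\Alg_\Gamma\to\UU$, a \emph{polymorphic map} $Y\to Z$ is any term of type $\prod_{A:\Alg_\Gamma}Y(A)\to Z(A)$. No naturality is required of it. The \emph{sorts} over $\Gamma$ are the families generated from the carriers $A\mapsto|A|_j$ by two operations:
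\begin{itemize}
\item products $\prod_{k:K}Y_k$, where $K$ is any type not depending on the algebra;
\item pullbacks of polymorphic maps between sorts.
\end{itemize}
A \emph{constructor} over $\Gamma$ is specified by a type $M$ of parameters and, for $a:M$, a polymorphic map $m_a:Y_a\to Z_a$ between sorts. An algebra for the extended signature is a $\Gamma$-algebra $A$ with an element
\[
c:\prod_{a:M}\ \prod_{z:Z_a(A)}\fib_{m_a}(z).
\]
We omit the parameter $a$ from now on.

A point constructor $(K\to X)\to X$ is a section of the projection $X^K\times X\to X^K$. Next, suppose that $l$ and $r$ are polymorphic sections of $m:Y\to Z$. They may mention any earlier constructors. Their pullback is a sort over $Z$ whose fibre at $z$ is $l\,z=r\,z$. Iterating this step gives path constructors of every dimension, and the same sorts can be used for arguments. Finally, by univalence, a family of types over a sort $Z$ amounts to a further carrier $X$ with a constructor $X\to Z$. This accounts for inductive-inductive definitions.

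\subsection{The induction principle}

A \emph{homomorphism} is a function $\Lambda:\Prop\to\Alg_\Gamma$ whose carriers are covariant lines. Its source is $\Lambda_\top$, its target is $\Lambda_\bot$, and its underlying maps are the projections. If the target is $B$ and the carriers are $\lin{|B|_j,P_j}$, we also call $\Lambda$ a \emph{displayed algebra} over $B$ with families $P_j$.

This unfolds to the familiar notion. By Lemma~\ref{lem:cov}(1), every sort $Y$ gives a covariant line
\[
Y(\Lambda_p)\simeq\lin{Y(B),Y^D}_p .
\]
On carriers $Y^D$ is $P_j$, and on products it is computed pointwise. Every polymorphic map $t$ induces a map $t^D$ of these families. On an identity type $l=r$, the family $Y^D$ consists of the dependent paths from $l^D$ to $r^D$.

By Lemmas~\ref{lem:extent} and~\ref{lem:cov}(2), to extend $\Lambda$ by one more constructor, with value $c$ at $\bot$, is to give
\begin{equation}\label{eq:method}
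c^D:\prod_{z:Z(B)}\ \prod_{r:Z^D(z)}Q(z,r,c\,z),
\end{equation}
where $Q$ is the fibre of $m^D$. In words: given arguments $z$ and induction hypotheses $r$, we must provide an element, or a dependent path, over $c\,z$.

When $t$ is built from constructors and path operations, $t^D$ is built from the $c^D$ and the corresponding dependent operations. For constructors this is the formula in Lemma~\ref{lem:extent}, and for path operations it is checked by path induction. Thus the terms \eqref{eq:method} are the usual premises of induction, as in \cite[Ch.~6]{UFP13} and \cite{KK20}. We express the conclusion by saying that the graph of the eliminator is closed under the constructors.

\begin{definition}\label{def:ind}
An algebra $B$ is \emph{inductive} if for every displayed algebra $\Lambda$ over $B$, with families $P_j$, there are functions $f_j:\prod_xP_j\,x$ and a displayed algebra $G$ over $\Lambda_\top$ with families $(x,y)\mapsto(f_j\,x=y)$.
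\end{definition}

The algebra $G$ amounts to the propositional computation rules. To see this, note that the composite $Z(G_\top)\to Z(\Lambda_\top)\to Z(B)$ is an equivalence for carriers, hence for all sorts $Z$. So the family that $G$ assigns to $Z$ is the graph of a function $f_Z:\prod_zZ^D(z)$. This function acts pointwise on products. On identity types it acts by $\mathsf{apd}$, adjusted at the endpoints by the earlier computation rules. After contracting singletons, the datum \eqref{eq:method} for $G$ says that $f$ sends $c\,z$ to $c^D\,z\,(f_Z\,z)$.

\subsection{The unrefined encoding}

We first need products of algebras.

\begin{proposition}\label{prop:prod}
For any type $I$ and any $A:I\to\Alg_\Gamma$, there is an algebra $H$ with carriers $\prod_i|A_i|_j$ such that, for each $i$, the $i$-th projections underlie a homomorphism $\Lambda^i$ from $H$ to $A_i$.
\end{proposition}
\begin{proof}
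We use induction on $\Gamma$. For the empty signature, let $\Lambda^i$ be given by the fibres of the $i$-th projections.

Suppose that $H$ and the $\Lambda^i$ have been constructed for $\Gamma$. Consider a further constructor $m:Y\to Z$, interpreted by $c_i$ in $A_i$. For every sort $S$ over $\Gamma$, the covariant line $S(\Lambda^i)$ has a projection $\pi_i:S(H)\to S(A_i)$. These projections combine to a map
\[
S(H)\to\textstyle\prod_iS(A_i).
\]
This map is an equivalence for carriers by definition. By Lemma~\ref{lem:cov}(1) it is then an equivalence for all sorts, since $\prod_i$ commutes with products and pullbacks.

As $m$ commutes with each $\pi_i$, we obtain for every $\zeta:Z(H)$ an equivalence
\[
\fib_m(\zeta)\ \simeq\ \textstyle\prod_i\fib_m(\pi_i\,\zeta).
\]
Define $c_H(\zeta)$ to be the element corresponding to $\lambda i.\,c_i(\pi_i\,\zeta)$.

It remains to extend $\Lambda^i$. Apply Lemma~\ref{lem:cov}(2) to $m$ along $\Lambda^i$. Then $\zeta$ is a pair $(z,r)$ with $z=\pi_i\,\zeta$, and $c_H(z,r)$ is a pair whose first component equals $c_i(z)$. Hence $c_H(z,r)=(c_i\,z,\ d\,z\,r)$ for some $d$. The map of Lemma~\ref{lem:extent} sends $(c_i,d)$ to an interpretation of the constructor in each $\Lambda^i_p$. Its value is $c_i$ at $\bot$ and $c_H$ at $\top$, as required.
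\end{proof}

Now take $I$ to be the type of \emph{all} algebras. The carriers of the product are
\begin{equation}\label{eq:encoding}
|H|_j\defeq\prod_{A:\Alg_\Gamma}|A|_j ,
\end{equation}
and they are small by impredicativity. Up to currying, \eqref{eq:encoding} is the System F style encoding. Its recursors are the homomorphisms $\ev_A:\nu\mapsto\nu_A$, and its constructors are computed pointwise.

\begin{theorem}\label{thm:main}
Assume $\Unif$. For every signature, the unrefined encoding \eqref{eq:encoding} is an inductive algebra.
\end{theorem}
\begin{proof}
We treat each carrier in the same way and omit the index $j$. Let $\nu:|H|$, and let $\Lambda$ be any homomorphism, with carrier $\lin{X,P}$. The function $p\mapsto\fst(\nu_{\Lambda_p})$ from $\Prop$ to $X$ is constant. Therefore
\begin{equation}\label{eq:cone}
\pi(\nu_{\Lambda_\top})=\nu_{\Lambda_\bot}.
\end{equation}
For the homomorphism $\Lambda^A$ of Proposition~\ref{prop:prod}, this reads $(\nu_H)_A=\nu_A$. Since $A$ is arbitrary, function extensionality gives $\nu_H=\nu$.

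Now let $\Lambda$ be a displayed algebra over $H$ with family $P$, and put $E\defeq\Lambda_\top$. The homomorphism $\Lambda^E$ from $H$ to $E$ is a displayed algebra over $E$, whose family is
\[
G(x,y)\defeq\fib_{\ev_E}(x,y)\qquad(x:|H|,\ y:P\,x).
\]
For each $x$, the type $\sum_yG(x,y)$ is equivalent to the fibre of $\pi\circ\ev_E$ over $x$. But $\pi(\nu_E)=\nu_H=\nu$ by \eqref{eq:cone}, so this fibre is contractible.

Let $f\,x:P\,x$ be the first component of its centre. Then $G(x,y)\simeq(f\,x=y)$ for all $y$. By univalence, $\Lambda^E$ is the displayed algebra required by Definition~\ref{def:ind}.
\end{proof}

The proof needs no coherence for the homotopy $\pi\circ\ev_E\sim\id$. It uses that homotopy only to see that a map is an equivalence.

\paragraph*{Spheres}
For a point $\mathsf{base}$ and an $n$-loop $\mathsf{surf}$, the encoding is
\[
\mathsf{S}^n_F\defeq\prod_{X:\UU}\prod_{x:X}\Omega^n(X,x)\to X .
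\]
Lemma~\ref{lem:extent} gives $\prod_p\lin{X,P}_p\simeq\sum_xP\,x$. So a displayed algebra is a point $b:P(\mathsf{base})$ together with a dependent $n$-loop $s$ at $b$ over $\mathsf{surf}$. The theorem provides a section $f$ of $P$ such that $x\mapsto(x,f\,x)$ sends the pointed $n$-loop $(\mathsf{base},\mathsf{surf})$ to $((\mathsf{base},b),(\mathsf{surf},s))$, over the identity of the base. This is the usual induction principle, for an arbitrary $P:\mathsf{S}^n_F\to\UU$.

\paragraph*{Other types}
The theorem applies equally to $\mathbb{N}_F$, W-types, pushouts, the torus and localizations. Applied inside $\mathsf{Type}_n$, it shows that $\prod_{X:\mathsf{Type}_n}(A\to X)\to X$ has the induction principle of the $n$-truncation of $A$. Likewise, the preliminary encodings of sums, $\mathbb{N}$ and $\mathsf{S}^1$ in \cite{AFS18} are correct before they are refined. By Corollary~\ref{cor:stable}, for the subuniverse of sets with stable equality the theorem needs no hypothesis at all.

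\section{Inductive-Recursive Sets}\label{sec:ir}

\emph{We now drop the assumption $\Unif$.} We use the refined encodings of $2$, $\mathbb{N}$ and W-types from \cite{AFS18}, which satisfy induction into $\Set$. We assume that the elements $0,1:2$ satisfy $\neg(0=1)$.

The basic example of an inductive-recursive definition \cite{Dyb00} is a universe $V:\Set$, $T:V\to\Set$ with a constructor
\[
\mathsf{pi}:\prod_{a:V}(Ta\to V)\to V,\qquad T(\mathsf{pi}\,a\,b)=\prod_{x:Ta}T(b\,x).
\]
The method of \cite{AFS18} does not apply directly, because the category of families $(X,T)$ lacks a terminal object. We enlarge this category by allowing a code to have many decodings or none. If $R(a,A)$ says that $a$ decodes to $A$, then the argument $b$ receives the type
\[
\prod_{A:\Set}R(a,A)\to A\to V .
\]
This type is \emph{small}, by impredicativity. We construct an initial algebra first, and show afterwards that each of its codes has exactly one decoding.

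\subsection{Relational families}

We use Freyd's initial object theorem \cite[V.6]{Mac98} in the form exploited by Hyland \cite{Hyl88}: \emph{a precategory with equalizers and with products indexed by arbitrary types has an initial object}. The initial object is the joint equalizer of the endomorphisms of the product of all objects.

Applied to cocones, this shows that $\Set$ has coequalizers and arbitrary coproducts. In particular, every type $A$ has a reflection $\|A\|_0$ into $\Set$. Applied to algebras, it shows that every endofunctor of such a precategory has an initial algebra.

Let $\RR$ be the following precategory. An object is a pair of $X:\Set$ and $R:X\to\Set\to\Set$. A morphism $(X,R)\to(Y,S)$ is a pair
\[
f:X\to Y,\qquad f^\sharp:\prod_{x:X}\prod_{A:\Set}S(fx,A)\to R(x,A).
\]
Note that $f^\sharp$ goes backwards.

The product of objects $(X_i,R_i)$ is $\prod_iX_i$, with the relation $\coprod_iR_i(x_i,A)$. The equalizer of $f$ and $g$ is $\{x\mid fx=gx\}$, with the relation given by the coequalizer of $f^\sharp$ and $g^\sharp$. So every endofunctor of $\RR$ has an initial algebra.

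Call $x:X$ \emph{determined} if $\sum_{A:\Set}R(x,A)$ is contractible. Call $(X,R)$ \emph{functional} if all its elements are determined. By univalence, the functional objects are exactly those with $R(x,A)\simeq(Tx\simeq A)$ for a family $T:X\to\Set$. A morphism between two of them is a function $f$ with bijections $Tx\simeq T'(fx)$. Thus the ordinary families form a full subcategory of $\RR$.

\begin{lemma}\label{lem:small}
The proposition that $x$ is determined is equivalent to a small proposition.
\end{lemma}
\begin{proof}
Put $\hat A\defeq\prod_{A:\Set}R(x,A)\to A$. Let $D$ be the small set of those $r:R(x,\hat A)$ for which transport of $r$ is an equivalence $(\hat A\simeq A)\to R(x,A)$ for every $A:\Set$. An element of $D$ shows that $x$ is determined.

Conversely, if $x$ is determined, with centre $(A_0,r_0)$, then $\hat A\simeq A_0$. Transporting $r_0$ gives an element of $D$, because a fibrewise map between families with contractible total spaces is an equivalence.

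The composite $D\to D$ factors through a proposition. Its fixed points therefore form a small proposition, which holds exactly when $x$ is determined.
\end{proof}

\subsection{The encoding}

A \emph{declaration} of a constructor with $n$ arguments consists of the following data. Starting from $\Theta_0\defeq1$, for each $k<n$ there is a family $K_k:\Theta_k\to\Set$, and the argument is marked as plain or recursive. Accordingly,
\[
\Theta_{k+1}\defeq\sum_{\theta:\Theta_k}K_k\theta
\qquad\text{or}\qquad
\Theta_{k+1}\defeq\sum_{\theta:\Theta_k}(K_k\theta\to\Set).
\]
Finally there is a function $o:\Theta_n\to\Set$, which prescribes the decoding. The functions $K_k$ and $o$ are arbitrary, and need not be functors.

For a family $(X,T)$, define sets $\Phi_k$ and maps $t_k:\Phi_k\to\Theta_k$ by $\Phi_0\defeq1$ and
\begin{align*}
\Phi_{k+1}&\defeq\textstyle\sum_{z:\Phi_k}K_k(t_kz), & t_{k+1}(z,a)&\defeq(t_kz,a)&&\text{(plain)},\\
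\Phi_{k+1}&\defeq\textstyle\sum_{z:\Phi_k}(K_k(t_kz)\to X), & t_{k+1}(z,b)&\defeq(t_kz,T\circ b)&&\text{(recursive)}.
\end{align*}
Then $\Phi(X,T)\defeq(\Phi_n,o\circ t_n)$ is an endofunctor on families. As in \cite{DS03}, an algebra for it is a constructor $c:\Phi_n\to X$ with $T(c\,z)=o(t_nz)$.

\begin{theorem}\label{thm:ir}
Assume $0\neq1$. For every finite nonempty list of declarations there is an initial family $V:\Set$, $T:V\to\Set$ equipped with such constructors. It has a dependent eliminator into $\Set$, with propositional computation rules.
\end{theorem}
\begin{proof}
We first extend $\Phi$ to an endofunctor $\Psi$ of $\RR$. Given $(X,R)$, define small sets $\Psi_k$ and relations $R_k:\Psi_k\to\Theta_k\to\Set$, starting with $\Psi_0\defeq1$ and $R_0\defeq1$. For a recursive argument put
\begin{align*}
\Psi_{k+1}&\defeq\textstyle\sum_{z:\Psi_k}\prod_{\theta:\Theta_k}R_k(z,\theta)\to K_k\theta\to X,\\
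R_{k+1}((z,b),(\theta,B))&\defeq\textstyle\sum_{r:R_k(z,\theta)}\prod_{a:K_k\theta}R(b\,\theta\,r\,a,\ B\,a).
\end{align*}
For a plain argument put
\begin{align*}
\Psi_{k+1}&\defeq\textstyle\sum_{z:\Psi_k}\prod_{\theta:\Theta_k}R_k(z,\theta)\to K_k\theta,\\
R_{k+1}((z,b),(\theta,a))&\defeq\textstyle\sum_{r:R_k(z,\theta)}(b\,\theta\,r=a).
\end{align*}
Let $\Psi(X,R)$ be the set $\Psi_n$ with the relation
\[
(z,A)\mapsto\big\|\textstyle\sum_{\theta:\Theta_n}R_n(z,\theta)\times(o\,\theta\simeq A)\big\|_0 .
\]
A morphism $(f,f^\sharp)$ acts at a recursive argument by
\begin{align*}
f_{k+1}(z,b)&\defeq\big(f_kz,\ \lambda\theta\,s\,a.\,f(b\,\theta\,(f_k^\sharp s)\,a)\big),\\
f^\sharp_{k+1}(s,u)&\defeq\big(f_k^\sharp s,\ \lambda a.\,f^\sharp(u\,a)\big).
\end{align*}
At a plain argument it acts by the same formulas, with $a$, $f$ and $f^\sharp$ omitted. The functor laws are immediate. Moreover:
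\begin{enumerate}
\item[(i)] If $f^\sharp$ is a family of equivalences, then so is $(\Psi f)^\sharp$.
\item[(ii)] $\Psi$ preserves functional objects and restricts on them to $\Phi$.
\end{enumerate}
Claim (i) follows from the formula for $f^\sharp_{k+1}$, by induction on $k$. For (ii), we show by induction that $\Psi_k\simeq\Phi_k$ and that $\sum_\theta R_k(z,\theta)$ is contractible, with centre over $t_kz$. Given this for $k$, evaluation at the centre identifies $\Psi_{k+1}$ with $\Phi_{k+1}$. The total space of $R_{k+1}((z,b),-)$ becomes $\prod_a\sum_{A}R(b\,a,A)$ in the recursive case and a singleton in the plain case, so it is contractible. In the last step, the type inside $\|{-}\|_0$ is equivalent to the small set $o(t_nz)\simeq A$, so the reflection leaves it unchanged.

For several constructors we take the sum of the corresponding functors. Here $(X,R)+(Y,S)$ is the set $\sum_{i:2}(i=0\to X)\times(i=1\to Y)$, with the relation
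\[
((i,x,y),A)\ \mapsto\ \textstyle\prod_{e:i=0}R(x\,e,A)\times\prod_{e:i=1}S(y\,e,A).
\]
Since $0\neq1$, this is the disjoint union, and the relation restricts to $R$ and $S$ on the two summands. Property (i) persists. So does (ii), by induction on $i$, which Lemma~\ref{lem:small} permits.

Let $c:\Psi(V,R)\to(V,R)$ be an initial algebra. By Lambek's lemma $c$ is invertible, so $c^\sharp$ is a family of equivalences. By Lemma~\ref{lem:small} the determined elements form a small subset $V'\subseteq V$. Let $\iota:(V',R)\to(V,R)$ be the inclusion, with $\iota^\sharp$ the identity.

By (i), the backward part of $c\circ\Psi\iota$ consists of equivalences. By (ii), its domain is functional. Hence $c\circ\Psi\iota$ takes determined values, and $V'$ is a subalgebra. Initiality provides a section of $\iota$, so $V'=V$. Thus $(V,R)$ is an ordinary family $(V,T)$. By (ii) it is initial among ordinary families with the given constructors.

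Finally, let $P:V\to\Set$ satisfy the premises of induction. They make $(\sum_vP\,v,\ T\circ\fst)$ an algebra, and $\fst$ a morphism of algebras. Initiality gives a morphism that is a section of $\fst$. Its second component is the eliminator, and the fact that it preserves the constructors gives the computation rules.
\end{proof}

The simplest instance has one constant and one unary constructor. It defines a family over the natural numbers with $T0=A$ and $T(n+1)=F(Tn)$, for any function $F:\Set\to\Set$. The theorem gives much more than this large elimination.

\begin{corollary}\label{cor:mahlo}
If $0\neq1$, then $\Set$ is an external Mahlo universe in the sense of \cite{DS03}. That is, for any
\[
F_0:\prod_{A:\Set}(A\to\Set)\to\Set,\qquad F_1:\prod_{A,B}F_0\,A\,B\to\Set,
\]
there is a small universe $V:\Set$, $T:V\to\Set$ that contains $\bot$, $1$, $2$ and $\mathbb{N}$ and is closed under $\Pi$-, $\Sigma$-, identity and W-types, and under $F_0$ and $F_1$.
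\end{corollary}
\begin{proof}
Each closure condition is a declaration. For example, the one for $F_1$ has a recursive argument of arity $1$ decoding to $A$, a recursive argument of arity $A$ decoding to $B$, and a plain argument $x:F_0\,A\,B$. Its decoding is $F_1\,A\,B\,x$.
\end{proof}

In particular, the one universe $\UU$ contains an unending hierarchy of universes of sets. The hypothesis $0\neq1$ is needed, since the two-element set of classical truth values is also an impredicative univalent universe.

\section{Models}\label{sec:models}

\subsection{Two-valued models}

Call a model of $\TT$ \emph{two-valued} if, for every closed small proposition, either it or its negation has a global element. Since $\Unif$ is a single closed proposition, Theorem~\ref{thm:paradox} decides it in all such models.

\begin{corollary}\label{cor:twovalued}
$\Unif$, and hence the conclusion of Theorem~\ref{thm:main}, holds in every two-valued model of $\TT$. In particular it holds in the cubical assembly model of \cite{Uem19}.
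\end{corollary}
\begin{proof}
If $\neg\Unif$ has a global element, then so does $\bot$ by Theorem~\ref{thm:paradox}, and hence so does $\Unif$. This proves the first claim.

A closed type in cubical assemblies either has a vertex or has none. A vertex determines a global element, because the $0$-cube is terminal. If there is no vertex, the type has no cubes at all, and so it maps to $\bot$.
\end{proof}

Further examples come from groupoids. Let $\mathcal{M}$ be a model of extensional type theory with an impredicative universe, such as the assemblies over a partial combinatory algebra with the universe of modest sets. The groupoid interpretation \cite{HS98} can be carried out inside $\mathcal{M}$. We interpret $\UU$ as the groupoid of small sets and bijections, which is univalent. The product of a family of small sets over a groupoid is the set of its invariant sections. This is a subset of a product cut out by equations, so it is small.

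We obtain a model $\mathsf{Gpd}(\mathcal{M})$ of $\TT$. Its polymorphic functions are those of $\mathcal{M}$ that commute with bijections. It is two-valued when $\mathcal{M}$ is a category of assemblies. So none of the non-standard numerals of \cite{Rum04} is invariant under isomorphism.

\subsection{A non-standard boolean}

\begin{theorem}\label{thm:counter}
$\TT$ does not prove induction for $2_F\defeq\prod_{X:\UU}X\to X\to X$, even for families of propositions. In particular, $\TT$ does not prove $\Unif$.
\end{theorem}
\begin{proof}
Let $\mathcal{E}$ be the category of assemblies over Kleene's first algebra whose underlying sets have cardinality less than $\beth_\omega$. It is locally cartesian closed and contains the impredicative universe of partial equivalence relations. Let $\mathcal{C}$ be the category of assemblies over the graph model $\mathcal{P}(M)$, where $|M|=\beth_\omega$.

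For $X$ in $\mathcal{E}$, let $FX$ in $\mathcal{C}$ have the same underlying set, with its elements realized by distinct singletons. Any function of finitely many singletons extends to a continuous function on $\mathcal{P}(M)$, and is therefore tracked. It follows that $F$ is a functor preserving finite limits, that $F2\cong2$, and that every $FX$ has decidable equality in $\mathcal{C}$.

Let $\mathcal{M}$ be the model obtained by gluing along $F$ \cite{KHS19}. A type of $\mathcal{M}$ is a type $A_0$ of $\mathcal{E}$ together with a family $A_1$ over $FA_0$ in $\mathcal{C}$, and terms likewise have two components. The universe classifies the types for which both components are small. It is closed under $\Sigma$- and identity types. It is impredicative because the second component of $\prod_{a:A}B$, at a point $f$, is
\[
\prod_{a_0:FA_0}\ \prod_{a_1:A_1a_0}B_1(a_0,a_1,f\cdot a_0),
\]
where $f\cdot a_0$ is given by $F$ applied to evaluation. This is a product of small types in $\mathcal{C}$.

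We define $\alpha:\prod_XX\to X\to X$ in $\mathcal{M}$. Its first component is $\lambda X\,x\,y.\,x$. Its second component receives points $x_0,y_0:FX_0$ with elements $x_1:X_1x_0$ and $y_1:X_1y_0$, and must return an element of $X_1x_0$. We let it return
\[
y_1\ \text{ if } x_0=y_0,\qquad\qquad x_1\ \text{ otherwise.}
\]
Bijections preserve this case distinction, so $\alpha$ commutes with them. It is therefore an element of $2_F$ in $\mathsf{Gpd}(\mathcal{M})$.

Let $X$ have first component $2$ and constant second component $1$, and let $x,y$ be its two global points. Let $Y$ have first component $1$ and second component $2$. Let $h:X\to Y$ be the map whose second component is the isomorphism $F2\cong2$. The proposition
\[
h(\beta\,X\,x\,y)=\beta\,Y\,(h\,x)\,(h\,y)
\]
holds when $\beta$ is either of the two Church booleans. For $\beta\equiv\alpha$ its left side is $h\,x$ and its right side is $h\,y$. These are distinct global elements, so induction fails in $\mathsf{Gpd}(\mathcal{M})$.
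\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph*{Limitations}
Theorem~\ref{thm:main} gives elimination into small types, with propositional computation rules. It does not give a code family over the encoded circle, for example. It could not, since $\UU$ may consist entirely of sets. Our signatures are defined by closure properties, and we have not formalized a translation from a particular syntax such as that of \cite{KK20}. Proposition~\ref{prop:nat} gives dinaturality, and we make no claim about full relational parametricity. In Section~\ref{sec:ir} the decodings are sets, each constructor has finitely many arguments (of arbitrary small arity), and the encoded universes are not themselves univalent.

\paragraph*{Related and future work}
$\Unif$ is a higher-dimensional form of the uniformity principle familiar from realizability. That invariance under isomorphism can imply dinaturality was found for partial equivalence relations by Freyd, Robinson and Rosolini \cite{FRR92}. Corollary~\ref{cor:twovalued} shows that this phenomenon does not depend on realizers. Booij, Escard\'o, Lumsdaine and Shulman \cite{BELS18} derive classical principles from particular violations of parametricity, and the incompatibility of such principles with a proof-relevant impredicative universe is a well-known consequence of \cite{Hur95}. Theorem~\ref{thm:paradox} is a positive statement in the same circle of ideas.

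Besides \cite{Lor25}, Aberl\'e \cite{Abe24} derives parametricity from axioms about an interval. Our lines resemble the arrows of Riehl and Shulman \cite{RS17}, and Lemma~\ref{lem:extent} plays the role of the extent operator of internal parametricity \cite{CH20}. In our setting the interval is the definable type $\Prop$.

Replacing a decoding function by its graph, and proving functionality afterwards, is an old technique \cite{All87}. It also underlies the representations of induction-recursion in \cite{Cap04,HMGMA13}. Those representations either need a small codomain for the decoding or place the codes in a higher universe. Letting morphisms act backwards on the graph is what keeps the codes small here. It would be interesting to know whether the construction extends to untruncated decodings, and under what conditions $\UU$ contains small \emph{univalent} universes.

\end{document}
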